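\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\al{\alpha}
\def\ga{\gamma}
\def\de{\delta}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\ka{\kappa}
\def\PL{\mathrm{PL}}
\def\K{\mathrm{K}}
\def\W{\mathrm{W}}
\def\dist{\operatorname{dist}}

\title{The minimal distance problem in higher dimensions\\ and the Kakeya conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study sets of points in the cube $[0,R]^d$ in which every point carries a line staying at distance at least one from all the other points. Such a set has $O(R^d)$ elements, and for $d\geq4$ it is an open problem to improve this bound by a power of $R$. We show that this problem lies between two forms of the Kakeya conjecture. The Kakeya estimate for tubes obeying the polynomial Wolff axioms implies a power saving in every dimension, and hence also one for Heilbronn's triangle problem. Conversely, the mere bound $o(R^d)$ for all $d$ implies that Besicovitch sets have full upper Minkowski dimension in all dimensions. An ingredient of the first implication is a local-to-global principle, by which the density of the points in small balls controls the concentration of their lines in all semialgebraic sets.
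\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the question how densely one can place points in Euclidean space if each point must lie on a line which keeps away from all the others.

\begin{dfn}[Configuration]
A {\em configuration} in $\R^d$ is a finite set $P$ together with a line $\ell_p$ through each $p\in P$, such that $\dist(q,\ell_p)\geq1$ for distinct $p,q\in P$. We denote by $N_d(R)$ the largest size of a configuration with $P\subset[0,R]^d$.
\end{dfn}

The points of a configuration are $1$-separated, so $N_d(R)=O(R^d)$. The {\em minimal distance problem} asks for the true growth of $N_d(R)$. Cohen, Pohoata and Zakharov \cite{CPZ} introduced it in their work on Heilbronn's triangle problem, and proved that $N_2(R)\leq R^{3/2+o(1)}$. After constructions in \cite{LZ,HPVZ}, Pohoata \cite{Poh} showed that this exponent is sharp. In higher dimensions, the first question is whether the trivial bound can be improved at all.

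\begin{dfn}[Power saving]
We write $\PL(d)$ for the statement that $N_d(R)=O(R^{d-\ga})$ for some $\ga>0$.
\end{dfn}

Maldague, Wang and Zakharov \cite{MWZ} proved $\PL(3)$. Their argument rests on a numerical coincidence in dimension three, and they pose $\PL(4)$ as a problem. Hunter, Pohoata, Verstra\"ete and Zhang \cite{HPVZ} record $\PL(d)$ as open for all $d\geq4$, and show that $\ga$ cannot be independent of $d$. To our knowledge, not even the bound $o(R^d)$ is known in this range.

We will compare four statements:

(i) the Kakeya estimate holds in $\R^d$ for tubes obeying the polynomial Wolff axioms;

(ii) $\PL(d)$ holds;

(iii) $N_d(R)=o(R^d)$;

(iv) every Besicovitch set in $\R^d$ has upper Minkowski dimension $d$.

\noindent
Here a Besicovitch set is a bounded set containing a unit segment in every direction. Statements (i) and (iv) are forms of the Kakeya conjecture. We prove that, {\em when each statement is asserted for all $d$,}
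$$
\mathrm{(i)}\Rightarrow\mathrm{(ii)}\Rightarrow\mathrm{(iii)}\Rightarrow\mathrm{(iv)}.
$$
We do not prove $\PL(d)$ unconditionally for any $d\geq4$. Our solution of the problem is conditional on (i), and the last implication shows that an unconditional solution in all dimensions would prove the Kakeya conjecture in the form (iv).

\medskip
We now give the precise statements. An {\em $L$-tube} is the open $1$-neighborhood of a segment of length $2L$. Tubes are {\em essentially distinct} if no two of them share more than half of their volume. We write $|\cdot|$ for Lebesgue measure.

\begin{dfn}[Kakeya estimate]\label{def:K}
We write $\K(d)$ for the following statement. For every $\eps>0$ there exist $\eta,E,C>0$ with this property. Let $L\geq1$, and let $\mathcal T$ be a family of essentially distinct $L$-tubes in $\R^d$, centered in a ball of radius $L$. Suppose that every semialgebraic set $S$ of complexity at most $E$ contains at most $\Delta|S|$ of these tubes. Then for every measurable set $Y\subset\R^d$,
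$$
\#\{T\in\mathcal T:|T\cap Y|\geq L^{-\eta}|T|\}\leq CL^{\eps}\Delta|Y| .
$$
\end{dfn}

This is what we mean by (i). It is a version for unions of tubes of the conjecture of Guth and Zahl \cite{GZ}, according to which heavy overlap of tubes is always caused by clustering in semialgebraic sets. Wang and Zahl \cite{WZ} proved $\K(3)$, with convex test sets $S$, or equivalently with boxes. For $d\geq4$ we treat $\K(d)$ as a conjecture. The recent preprint \cite{OAI} shows that Besicovitch sets in $\R^4$ have Hausdorff dimension four, but we cannot deduce $\K(4)$ from that statement.

Our first main result is (see section~\ref{sec:upper}):

\begin{thm}[Kakeya implies power saving]\label{thm:upper}
Let $d\geq2$. If $\K(d)$ and $\PL(d-1)$ hold, then $\PL(d)$ holds.
\end{thm}

Since $\PL(1)$ is trivial, this gives (i)$\Rightarrow$(ii). In view of \cite{MWZ}, the statement $\K(4)$ alone implies $\PL(4)$. For $d=3$ we obtain another proof of the theorem of \cite{MWZ}, based on \cite{CPZ,WZ}.

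As observed in \cite{CPZ,MWZ}, such bounds produce small triangles. Among $n$ points in the unit cube there are $n/4$ disjoint pairs at distance $O(n^{-1/d})$, and one applies $\PL(d)$ to the lines which they span. Hence:

\begin{cor}[Heilbronn's problem]
Let $d\geq4$ and suppose that $\K(4),\dots,\K(d)$ hold. Then there is $c>0$ such that any $n$ points in $[0,1]^d$ contain a triangle of area $O(n^{-2/d-c})$.
\end{cor}

Our second main result is the implication (iii)$\Rightarrow$(iv) (see section~\ref{sec:lower}):

\begin{thm}[Any saving implies Kakeya]\label{thm:lower}
Suppose that, for some $n$, there is a Besicovitch set in $\R^n$ of upper Minkowski dimension less than $n$. Then for all sufficiently large $d$ there is $c>0$ such that $N_d(R)\geq cR^d$ for all $R\geq1$.
\end{thm}

In order to apply $\K(d)$, we have to verify its hypothesis for the lines of a configuration. It turns out that this can be done by inspecting only the points, and only in small balls. Let $T_p(L)$ denote the $L$-tube centered at $p$ with axis $\ell_p$. We prove (see section~\ref{sec:sa}):

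\begin{thm}[Local-to-global]\label{thm:ltg}
Let $d\geq2$ and suppose that $\PL(d-1)$ holds. Then there is $\theta\in(0,1/9]$ such that for every $E$ there is $C$ with the following property. If $P$ is a configuration in $\R^d$, $L\geq1$, $M=L^\theta$, and $S$ is semialgebraic of complexity at most $E$, then
\begin{equation}\label{eq:ltg}
\#\{p\in P:T_p(L)\subset S\}\leq C\Bigl(L^{-\theta}+M^{-d}\max_{z\in\R^d}\#\bigl(P\cap B(z,M)\bigr)\Bigr)|S| .
\end{equation}
\end{thm}

It is essential for us that $\theta$ does not depend on $E$.

\medskip
The proof of Theorem~\ref{thm:upper} follows the plan of the high-low method \cite{Roth,GSW,CPZ}: we find many incidences at a coarse scale and show that they persist at finer scales. From \cite{MWZ} we take the idea of using the problem in one dimension less to prevent concentration near hyperplanes. The $L^2$ estimates used in these papers to pass between scales are too weak for $d\geq4$. We use an $L^2$ estimate, of the kind familiar from projection theory \cite{Fal}, only to show that each direction has a small exceptional set. The Kakeya estimate then shows that few lines spend much time in their exceptional set. The proof of Theorem~\ref{thm:ltg} uses the polynomial Jacobian argument of Katz and Rogers \cite{KR}. The proof of Theorem~\ref{thm:lower} uses the projective correspondence between Kakeya and Nikodym sets, as in Tao \cite{Tao}.

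\medskip
{\bf Organization of the paper.}
Section~\ref{sec:prelim} contains elementary facts about configurations and semialgebraic sets. In section~\ref{sec:sa} we study configurations whose tubes lie in a semialgebraic set, and prove Theorem~\ref{thm:ltg}. In section~\ref{sec:upper} we deduce Theorem~\ref{thm:upper}. Section~\ref{sec:lower} contains the construction for Theorem~\ref{thm:lower} and does not depend on sections~\ref{sec:sa} and~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and recall the semialgebraic geometry which we need. The letters $c,C$ denote positive constants which may change from line to line. They may depend on the dimension, on complexity bounds and on exponents already chosen, but not on any scale.

\subsection{Configurations}

We let $e_p$ be a unit vector along $\ell_p$, and we put $\ell_p(L)=p+[-L,L]e_p$. Thus $T_p(L)$ is the open $1$-neighborhood of $\ell_p(L)$.

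\begin{dfn}[Local configuration]
An {\em $L$-configuration} is a finite set $P$ with lines $\ell_p\ni p$ such that $q\notin T_p(L)$ for distinct $p,q\in P$.
\end{dfn}

Every configuration is an $L$-configuration, and an $L$-configuration of diameter at most $L$ is a configuration. By placing copies of a configuration in parallel hyperplanes at unit distance, one sees that
\begin{equation}\label{eq:stack}
N_{d+1}(R)\geq R\,N_d(R).
\end{equation}
In particular, $\PL(d+1)$ implies $\PL(d)$.

\begin{rem}\label{rem:distinct}
The estimate $\K(d)$ applies to the tubes $T_p(L)$ of a configuration lying in a ball of radius $L$. Indeed, if $T_q(L)$ shares more than half of its volume with $T_p(L)$, then $\ell_q(L)$ lies within bounded distance of $\ell_p(CL)$. Among sufficiently many such $q$ there would be two for which the tube of one contains the center of the other. So each $p$ has boundedly many such $q$, and the tubes split into boundedly many essentially distinct families.
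\end{rem}

\begin{lem}[Few directions near a hyperplane]\label{lem:plane}
Suppose that $N_{d-1}(R)\leq CR^{d-1-\ka}$ for $R\geq1$. Let $P\subset\R^d$ be a configuration in a ball of radius $L$, let $\xi$ be a unit vector, and let $1\leq a\leq L$. Then
$$
\#\{p\in P:|e_p\cdot\xi|\leq2/a\}\leq Ca^{-\ka}L^d .
$$
\end{lem}

\begin{proof}
We may assume that $a$ is large. Cover the ball by $CL^da^{1-d}$ boxes of diameter at most $a/100$ and of thickness $1/10$ in the direction $\xi$. Let $\Pi$ be the orthogonal projection to $\xi^\perp$, and let $p,q$ be two of the points being counted which lie in the same box. If $|\Pi(q-p-te_p)|<1/2$, then $|t|\leq a/20$. Hence $|(q-p-te_p)\cdot\xi|\leq1/5$, and this forces $q=p$. So the points in one box project, after dilation by $2$, to a configuration in $\xi^\perp$. There are therefore at most $Ca^{d-1-\ka}$ of them.
\end{proof}

\subsection{Semialgebraic sets}

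The {\em complexity} of a semialgebraic set is the least possible sum of the degrees of the polynomials in a description of it. The complexity of a map is that of its graph. We use the following standard facts about sets and maps of bounded complexity, see \cite{BCR,vdD}. All bounds are independent of the real coefficients involved.

(S1) A set defined from such sets by a fixed first order formula with real parameters has bounded complexity.

(S2) Such a set has boundedly many connected components, and its boundary in $\R^d$ has dimension less than $d$.

(S3) From such a family of nonempty sets one can select points by a map of bounded complexity.

(S4) The domain of such a map is a union of boundedly many disjoint $C^1$ submanifolds of bounded complexity, on each of which the map is $C^1$.

(S5) If such a set lies in the unit ball and has volume $v$, then it contains a ball of radius $cv$.

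The last fact holds because the $r$-neighborhood of the boundary has volume $O(r)$ for $r\leq1$, by Wongkew's theorem \cite{Won}.

\section{Configurations in semialgebraic sets}\label{sec:sa}

In this section we prove Theorem~\ref{thm:ltg}. Where $S$ is thick, the number of points is controlled by their local density. Where $S$ is thin, we cut it into layers and project each layer to a hyperplane. For this to work, short pieces of the lines must stay in one layer, and we show this first.

Throughout the section, $S\subset\R^d$ is a semialgebraic set of bounded complexity and finite volume, and $P$ is an $L$-configuration with $T_p(L)\subset S$ for all $p\in P$.

\subsection{Crossing a hypersurface}

\begin{lem}[Few crossings]\label{lem:cross}
Let $\Sigma\subset\R^d$ be semialgebraic, of bounded complexity and of dimension less than $d$. Let $1\leq\rho\leq L/2$, and let $X_p$ be the set of $y\in B(0,1)$ for which $\ell_p(\rho)+y$ meets $\Sigma$. Then
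$$
\sum_{p\in P}|X_p|\leq C\rho^d|S|/L .
$$
\end{lem}

\begin{proof}
By (S4) we may assume that $\Sigma$ is a $C^1$ hypersurface, since pieces of lower dimension contribute null sets to $X_p$. Let $\pm\nu(q)$ be its unit normals. For $q\in\Sigma$ let $V(q)$ be the set of unit vectors $e$ with $q+[0,L/2]e\subset S$, and put
$$
\omega(q)=\sup\{|e\cdot\nu(q)|:e\in V(q)\},\qquad\sup\emptyset=0 .
$$
We claim that
\begin{equation}\label{eq:flux}
\int_\Sigma\omega\leq C|S|/L .
\end{equation}
By (S1) and (S3), on $\{\omega>0\}$ we can select $v(q)\in V(q)$ with $|v\cdot\nu|\geq\omega/2$, by a map of bounded complexity. By (S4) it is enough to integrate over an open piece of $\Sigma$ on which $v$ is $C^1$. The map $\Phi(q,t)=q+tv(q)$, $0<t<L/2$, takes values in $S$. For fixed $q$, its Jacobian is a polynomial in $t$ of degree less than $d$, with absolute value $|v\cdot\nu|$ at $t=0$. Hence
$$
\int_0^{L/2}|\det D\Phi(q,t)|\,dt\geq cL\,\omega(q).
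$$
A point with nonzero Jacobian is isolated in its fiber, so by (S2) each fiber contains boundedly many such points. The area formula now yields (\ref{eq:flux}).

Put $\Sigma_p=\Sigma\cap T_p(\rho)$. Then $e_p\in V(q)$ for $q\in\Sigma_p$. The projection of $p+X_p$ to $e_p^\perp$ is contained in that of $\Sigma_p$, and therefore
$$
|X_p|\leq2\int_{\Sigma_p}|e_p\cdot\nu|\leq2\int_{\Sigma_p}\omega .
$$
Since $P$ is $1$-separated, no point lies in more than $C\rho^d$ of the sets $\Sigma_p$. We sum over $p$ and apply (\ref{eq:flux}).
\end{proof}

\subsection{Thin points}

The induction on the dimension uses a relative version of the power saving.

\begin{dfn}[Relative power saving]
We write $\W(d)$ for the following statement. There is $\ka\in(0,1]$ such that for every $E$ there is $C$ with this property. If $L\geq1$ and the tubes of an $L$-configuration $P\subset\R^d$ lie in a semialgebraic set $S$ of complexity at most $E$, then $\#P\leq CL^{-\ka}|S|$.
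\end{dfn}

An $L$-configuration on the real line is $L$-separated, so $\W(1)$ holds with $\ka=1$.

For $M\geq1$, we call $p\in P$ {\em $M$-thin} if $|S\cap B(p,M)|<\frac12|B(p,M)|$.

\begin{prop}[Few thin points]\label{prop:thin}
Let $d\geq2$, and suppose that $\W(d-1)$ holds with exponent $\ka$. Then the number $n$ of $M$-thin points satisfies
$$
n\leq CM^dL^{-\ka/(d+1)}|S| .
$$
\end{prop}

\begin{proof}
Put $\rho=L^{1/(d+1)}$. Since always $\#P\leq C|S|$, we may assume that $\rho\leq L/2$. Let $B_0=B(0,1/10)$.

{\em Step 1: Choice of a direction.}
Let $p$ be thin and $y\in B_0$. The complement of $S$ fills a proportion at least $2^{-d-1}$ of the ball $B(p+y,2M)$. So the segment $p+y+[0,2M]e$ leaves $S$ for at least this proportion of all unit vectors $e$. A definite proportion remains if we require the angle between $e$ and $\ell_p$ to exceed a small constant $\al=\al(d)$.

Given $e$, let $Z_p$ be the set of $y\in B_0$ for which the segment leaves $S$, provided that $p$ is thin and the angle condition holds. Otherwise put $Z_p=\emptyset$. By averaging, we can fix $e$ such that $\sum_p|Z_p|\geq cn$.

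{\em Step 2: Layers.}
For $q\in S$, the set $S\cap(q+\R e)$ consists of boundedly many intervals, which we number in the direction $e$. Let $j(q)$ be the number of the interval containing $q$, and let $h(q)$ be the distance from $q$ to its upper end. The {\em layers} are the sets
$$
\{q\in S:j(q)=j,\ k\leq10h(q)<k+1\},\qquad k\in\Z,\quad 0\leq k\leq20M .
$$
There are at most $CM$ layers. They are disjoint and have bounded complexity. Each layer meets each line parallel to $e$ in a set of diameter at most $1/10$.

If $y\in Z_p$, then $p+y$ lies in a layer. Let $Z'_p$ consist of those $y\in Z_p$ for which the whole segment $\ell_p(\rho)+y$ lies in one layer. Applying Lemma~\ref{lem:cross} to the boundary of each layer, we get
$$
\sum_p|Z'_p|\geq cn-CM\rho^{-1}|S| .
$$
If the second term is at least half of the first, we are done. Otherwise there are at least $cn$ points $p$ with $|Z_p'|\geq c$. For each of them there is a layer $A$ such that the semialgebraic set $\{y\in B_0:\ell_p(\rho)+y\subset A\}$ has volume at least $c/M$. By (S5) this set contains a ball $B(y_p,r)$ with $r=c/M$, and we may take $r\leq\min(1/10,\sin\al)$. We assign $p$ to $A$. Thus $A$ contains the $r$-neighborhood of $\ell_p(\rho)+y_p$.

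{\em Step 3: Projection.}
Let $\Pi$ be the orthogonal projection to $e^\perp$, and let $p,q$ be assigned to the same layer $A$. Suppose that $\Pi(q+y_q)$ has distance less than $r$ from $\Pi(\ell_p(\rho)+y_p)$. Then some point $z$ of the $r$-neighborhood of $\ell_p(\rho)+y_p$ has the same projection as $q+y_q$. Both points lie in $A$, so $|z-q-y_q|\leq1/10$. It follows that $\dist(q,\ell_p(\rho))\leq4/10$, and hence $q=p$.

The projected segments have length at least $2\rho\sin\al$. After dilation by $2/r$, the points $\Pi(p+y_p)$ and the projected lines therefore form a $\rho$-configuration in $e^\perp$. Before dilation, its tubes have radius $r/2$, and they lie in
$$
A'=\{z\in e^\perp: A\cap\Pi^{-1}(z)\hbox{ contains an interval of length }r\}.
$$
The set $A'$ has bounded complexity, and its $(d-1)$-dimensional volume is at most $|A|/r$. By $\W(d-1)$, at most $C\rho^{-\ka}r^{-d}|A|$ points are assigned to $A$. Summing over the layers gives $n\leq CM^d\rho^{-\ka}|S|$.
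\end{proof}

\subsection{The local-to-global principle}

\begin{cor}\label{cor:ltg}
Suppose that $\W(d-1)$ holds with exponent $\ka$. Then (\ref{eq:ltg}) holds for all $L$-configurations in $\R^d$, with $\theta=\ka/(d+1)^2$.
\end{cor}

\begin{proof}
We may assume that all tubes lie in $S$. For $M=L^\theta$, Proposition~\ref{prop:thin} bounds the number of $M$-thin points by $CL^{-\theta}|S|$. Each of the other points contributes at least $cM^d$ to the left side of
$$
\sum_{p\in P}|S\cap B(p,M)|\leq|S|\max_z\#\bigl(P\cap B(z,M)\bigr).
$$
The two bounds together give (\ref{eq:ltg}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ltg}]
Suppose that $\W(k-1)$ holds, and that $\PL(k)$ holds with exponent $\ga$. For large $L$, the part of an $L$-configuration in a ball of radius $M=L^\theta$ is a configuration, so it has at most $CM^{k-\ga}$ points. Corollary~\ref{cor:ltg} therefore gives $\W(k)$, with exponent $\theta\min(1,\ga)$.

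By (\ref{eq:stack}), our hypothesis implies $\PL(k)$ for all $k\leq d-1$. Starting from $\W(1)$, we obtain $\W(d-1)$ by induction. One more application of Corollary~\ref{cor:ltg} proves the theorem.
\end{proof}

\section{Kakeya implies power saving}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. Given a configuration of almost full density, we first find a cube in which the directions of the lines are almost independent of the positions of the points. We then follow the density of the points along a typical line from a coarse scale down to the unit scale.

We assume $\K(d)$ and $\PL(d-1)$, and we fix constants in the following order. Let $\ka\in(0,1]$ be an exponent for $\PL(d-1)$, and let $\theta$ be given by Theorem~\ref{thm:ltg}. Put
$$
\si=\ka/100,\qquad J=12d/\si,\qquad b=\theta^{J+1}/d .
$$
Let $\eta,E$ be given by $\K(d)$ for $\eps=b\si$. Choose an integer $I\geq0$ with $2^{-I}b\leq\eta\theta^J$, and put $\ga=2^{-I}b\si/4$.

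Suppose that $R$ is large and that $P\subset[0,R]^d$ is a configuration with $\#P\geq R^{d-\ga}$. We will derive a contradiction. Put
$$
\la_i=R^{2^{-i}b}\quad(0\leq i\leq I),\qquad\Lambda=\la_I .
$$
Then $R^{2\ga}=\Lambda^{\si/2}$, and every $L\in[R^{\theta^J},R]$ satisfies
\begin{equation}\label{eq:scales}
\la_0^d\leq L^\theta,\qquad L^\eps\leq\la_0^\si,\qquad\Lambda\leq L^\eta .
\end{equation}

\subsection{Choice of a cube}

For each $i$ we partition the unit sphere into $O(\la_i^{d-1})$ sets of diameter at most $1/\la_i$, called {\em $i$-caps}. We choose a unit vector in each cap $u$ and denote it by $u$ as well. Let $u_i(p)$ be the $i$-cap containing $e_p$. For $s>0$, let $Q_s(p)$ be the half-open dyadic cube containing $p$ whose diameter lies in $(s/8,s/4]$. For a cube $Q$ and a cap $u$ we write
$$
n(Q)=\#(P\cap Q),\qquad n(u,Q)=\#\{p\in P\cap Q:e_p\in u\}.
$$

\begin{lem}[Almost independence]\label{lem:indep}
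There exist $L\in[R^{\theta^J},R]$ and a cube $Q=Q_L(p_0)$ with $n(Q)\geq\Lambda^{-\si/2}L^d$ such that at least half of the points $p\in P\cap Q$ have the following property. Writing $\pi(u)=n(u,Q)/n(Q)$, the inequality
\begin{equation}\label{eq:indep}
n(u,Q')\leq\la_i^\si\,\pi(u)\,n(Q'),\qquad u=u_i(p),
\end{equation}
holds

(a) for $i=0$ and $Q'=Q_{L^\theta}(p)$, and

(b) for all $0\leq i\leq I$ and $Q'=Q_{L/\la_i}(p)$.
\end{lem}

\begin{proof}
Choose $p\in P$ and $\tau\in[0,J]$ independently and uniformly, and put $L=L(\tau)=R^{\theta^\tau}$. The conditional Shannon entropy
$$
F_i(\tau)=H\bigl(u_i(p)\mid Q_{L(\tau)}(p)\bigr)
$$
is a nonincreasing function of $\tau\geq0$ with values in $[0,d\log\la_i]$. So for $\beta>0$, the average of $F_i(\tau)-F_i(\tau+\beta)$ over $[0,J]$ is at most $\beta d\log\la_i/J$.

In each case of (a) and (b), the cube $Q'$ contains $Q_{L(\tau+\beta)}(p)$. In (a) we take $\beta=1$. In (b) we can take $\beta=2^{-i}$, because $L/\la_i=L^{1-x}$ with $x\leq2^{-i}\theta$, and $1-x\geq e^{-2x}\geq\theta^x$. Consider the random variable
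$$
\iota=\log\Bigl(\frac{n(u,Q')}{n(Q')}\Big/\frac{n(u,Q_L(p))}{n(Q_L(p))}\Bigr),\qquad u=u_i(p).
$$
For fixed $\tau$, its expectation is $H(u_i\mid Q_L)-H(u_i\mid Q')$. Hence $\mathbb E\iota\leq\beta d\log\la_i/J$. Moreover $\mathbb Ee^{-\iota}\leq1$, so the negative part of $\iota$ has expectation at most $1$. By Markov's inequality, the event $\iota>\si\log\la_i$ has probability at most $\beta d/(\si J)+o(1)$ as $R\to\infty$. The values of $\beta$ sum to less than $3$, so these events together have probability at most $1/4+o(1)$.

The cubes $Q_L$ with fewer than $R^{-2\ga}L^d$ points contain altogether $O(R^{d-2\ga})=o(\#P)$ points. Thus, for some $L$, at least half of the points of $P$ lie outside these cubes and satisfy (a) and (b). The same proportion is then attained in one of the cubes $Q_L$.
\end{proof}

We fix $L$ and $Q$, replace $P$ by $P\cap Q$, and write $n=n(Q)$. We call the points satisfying (a) and (b) {\em good}.

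\subsection{Averaging over directions}

Fix smooth probability densities $\phi$ on $\R^d$ and $\psi$ on $\R$. We require that $\phi$ is supported in $B(0,1/2)$ and positive on $B(0,1/4)$, and that $\psi$ is supported in $[-1,1]$ and positive on $[-1/2,1/2]$. For $w\geq1$ put
$$
g_w(z)=\sum_{p\in P}w^{-d}\phi\bigl((z-p)/w\bigr).
$$
Since $P$ is $1$-separated, $0\leq g_w\leq C$ and $|\nabla g_w|\leq C/w$. For a unit vector $e$ and $s>0$ we define
$$
A_e^sf(z)=\int f(z+ste)\,\psi(t)\,dt .
$$

\begin{lem}[Small exceptional sets]\label{lem:exc}
Let $1\leq w\leq w'\leq2w$ and $f=g_w-g_{w'}$. Let $s\geq\la_i^{1/4}w$, and for each $i$-cap $u$ put $Y_u=\{|A_u^sf|\geq\la_i^{-2\si}\}$. Then
$$
\sum_u\pi(u)|Y_u|\leq C\la_i^{-4\si}L^d .
$$
\end{lem}

\begin{proof}
Let $\mu$ be the counting measure on $P$. By Plancherel's theorem,
$$
\sum_u\pi(u)\|A_u^sf\|_2^2=\int|\hat\mu(\xi)|^2\,|\hat\phi(w\xi)-\hat\phi(w'\xi)|^2\sum_u\pi(u)|\hat\psi(s\,\xi\cdot u)|^2\,d\xi .
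$$
The middle factor is at most $C\min(1,w|\xi|)(1+w^2|\xi|^2)^{-d}$, and the last factor is at most $1$.

Put $a=\la_i^{1/12}$, and suppose that $w|\xi|\geq1/a$. If $|\xi\cdot u|\geq|\xi|/a$, then $|s\,\xi\cdot u|\geq a$, and so $|\hat\psi(s\,\xi\cdot u)|\leq C/a$. By Lemma~\ref{lem:plane}, the remaining caps have total weight at most $Ca^{-\ka}L^d/n$. Since $n\leq CL^d$, the product of the last two factors is therefore at most
$$
Ca^{-\ka}(L^d/n)(1+w^2|\xi|^2)^{-d}.
$$
This bound clearly holds for $w|\xi|\leq1/a$ as well.

The Fourier transform of $(1+|\xi|^2)^{-d}$ is bounded and decays exponentially. As $P$ is $1$-separated, it follows that $\int|\hat\mu|^2(1+w^2|\xi|^2)^{-d}d\xi\leq Cn$. Hence
$$
\sum_u\pi(u)\|A_u^sf\|_2^2\leq Ca^{-\ka}L^d\leq C\la_i^{-8\si}L^d,
$$
and Chebyshev's inequality concludes the proof.
\end{proof}

\subsection{Densities along the lines}

For $p\in P$, let $\chi_p$ be the probability density on $\R^d$ defined by
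$$
\int f\chi_p=\iint f(p+Lte_p+y)\,\psi(t)\phi(y)\,dt\,dy .
$$
It is bounded by $C/L$ and supported in the open $1/2$-neighborhood of $\ell_p(L)$. We measure the density of $P$ along $\ell_p$ at width $w$ by
$$
D_w(p)=\int g_w\chi_p .
$$
Since $P$ is a configuration, only $p$ itself contributes at width $1$. Thus
\begin{equation}\label{eq:end}
D_1(p)\leq C/L .
\end{equation}
At the coarse width $w_0=L/\Lambda^{1/4}$ the situation is different.

\begin{lem}[Initial estimate]\label{lem:init}
At least $n/4$ good points satisfy $D_{w_0}(p)\geq c\Lambda^{-3\si/2}$.
\end{lem}

\begin{proof}
For each $I$-cap $u$, partition $\R^d$ into columns parallel to $u$ whose cross sections are cubes of diameter $w_0/100$. At most $C(L/w_0)^{d-1}$ of them meet $Q$. Call such a column {\em heavy} if it contains at least $c_1\pi(u)n(w_0/L)^{d-1}$ good points with $I$-cap $u$. If the constant $c_1$ is small, then at least $n/4$ good points lie in a heavy column belonging to their own cap.

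Let $p$ be such a point, with cap $u$. Consider the cubes $Q_{L/\Lambda}(q)$, where $q$ runs through the good points with cap $u$ in the column of $p$. By (\ref{eq:indep}), case (b), these cubes together contain at least $c_1\Lambda^{-\si}n(w_0/L)^{d-1}$ points of $P$. Each of those points is within $L/4$ of $p$, and within $w_0/100+2L/\Lambda\leq w_0/50$ of $\ell_p$. So it contributes at least $cw_0^{1-d}/L$ to $D_{w_0}(p)$. We obtain $D_{w_0}(p)\geq c\Lambda^{-\si}n/L^d\geq c\Lambda^{-3\si/2}$.
\end{proof}

\begin{prop}[Persistence]\label{prop:pers}
Let $1\leq w\leq w_0$ and $w\leq w'\leq2w$. Then
$$
|D_w(p)-D_{w'}(p)|\leq C\Lambda^{-2\si}
$$
for all good points $p$, with at most $C\Lambda^{-2\si}L^d$ exceptions.
\end{prop}

\begin{proof}
Put $f=g_w-g_{w'}$. We have to estimate $\int f\chi_p$.

{\em Case 1: $w\geq L/\la_0^{1/2}$.}
There is an index $i$ with $L/\la_i^{1/2}\leq w\leq L/\la_i^{1/4}$. We apply Lemma~\ref{lem:exc} with this $i$ and with $s=L$. For $u=u_i(p)$ and $z\in Q_{L/\la_i}(p)$, the gradient bound gives
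$$
\Bigl|\int f\chi_p-A_u^Lf(z)\Bigr|\leq C\frac{L}{\la_iw}\leq C\la_i^{-1/2}.
$$
Hence, if $|\int f\chi_p|\geq2\la_i^{-2\si}$, then the whole cube $Q'=Q_{L/\la_i}(p)$ lies in $Y_u$. If $p$ is good, then $n(u,Q')\leq C\la_i^\si\pi(u)|Q'|$ by case (b) of (\ref{eq:indep}). So the number of good points with $|\int f\chi_p|\geq2\la_i^{-2\si}$ is at most
$$
C\la_i^\si\sum_u\pi(u)|Y_u|\leq C\la_i^{-3\si}L^d .
$$
Since $\la_i\geq\Lambda$, this proves the assertion in the first case.

{\em Case 2: $w<L/\la_0^{1/2}$.}
We apply Lemma~\ref{lem:exc} with $i=0$ and $s=\la_0^{1/4}w$. Let $u=u_0(p)$. Translating $\chi_p$ along $\ell_p$ by at most $s$ changes it by $O(s/L)$ in $L^1$, and $\|A_{e_p}^sf-A_u^sf\|_\infty\leq Cs/(\la_0w)$. Therefore
$$
\int f\chi_p=\int(A_u^sf)\,\chi_p+O(\la_0^{-1/4}).
$$
Call $p$ {\em exceptional} if $|T_p(L)\cap Y_u|\geq L^{-\eta}|T_p(L)|$. For all other points, the last formula and (\ref{eq:scales}) give
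$$
\Bigl|\int f\chi_p\Bigr|\leq C(\la_0^{-2\si}+L^{-\eta})\leq C\Lambda^{-2\si}.
$$

It remains to count the exceptional good points. Let $P_u$ be the set of good points with $0$-cap $u$. By case (a) of (\ref{eq:indep}), every ball of radius $M=L^\theta$ contains at most $C\la_0^\si\pi(u)M^d$ points of $P_u$. By Theorem~\ref{thm:ltg}, the tubes of $P_u$ satisfy the hypothesis in Definition~\ref{def:K} with
$$
\Delta_u=C\bigl(\la_0^\si\pi(u)+L^{-\theta}\bigr).
$$
We apply $\K(d)$ to them with $Y=Y_u$, see Remark~\ref{rem:distinct}. Each $Y_u$ lies within distance $CL$ of $Q$, and there are $O(\la_0^{d-1})$ caps. Using Lemma~\ref{lem:exc} and (\ref{eq:scales}), we find that the number of exceptional good points is at most
$$
CL^\eps\sum_u\Delta_u|Y_u|\leq C\la_0^\si\bigl(\la_0^{-3\si}+\la_0^{d-1}L^{-\theta}\bigr)L^d\leq C\la_0^{-2\si}L^d .
$$
This proves the assertion in the second case.
\end{proof}

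\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We pass from the width $w_0$ to the width $1$ by $O(\log R)$ applications of Proposition~\ref{prop:pers}. Since $\Lambda$ is a fixed positive power of $R$, the total number of exceptions is $O(\Lambda^{-2\si}L^d\log R)=o(n)$. So one of the points $p$ in Lemma~\ref{lem:init} is never an exception. For this point,
$$
D_1(p)\geq c\Lambda^{-3\si/2}-C\Lambda^{-2\si}\log R\geq\Lambda^{-2\si}.
$$
As $\Lambda\leq L$ and $2\si<1$, this contradicts (\ref{eq:end}) for large $R$. Hence $N_d(R)<R^{d-\ga}$ for all large $R$.
\end{proof}

\section{Any saving implies Kakeya}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. We will assign a line to every point of $\R^d$ in such a way that the parts of these lines far from their base points lie in a set of small density. A small Besicovitch set allows us to do this for one range of distances, using one block of coordinates. A fixed number of blocks suffices for all ranges, because a block can be used again: the compression gained at a long range outweighs all that was done in the same block at much shorter ranges.

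We assume throughout that $\R^n$ contains a Besicovitch set of upper Minkowski dimension less than $n$.

\subsection{Uniformly small slices}

\begin{lem}\label{lem:slices}
There exist $\al\in(0,1)$, an integer $m\geq1/\al$ and a constant $C$ with the following property. For every small $\de>0$ there is a map
$$
a_\de:[0,1]^m\to\de\Z^m\cap[-C,C]^m
$$
such that, for every $s\in[-1,1]$, the set $\{a_\de(\zeta)+s\zeta:\zeta\in[0,1]^m\}$ is covered by $C\de^{-m+8\al m}$ cubes of side $\de$.
\end{lem}

\begin{proof}
Put $k=n-1$. We dilate the Besicovitch set and take the union of finitely many translates along the first axis. This gives a bounded set, of the same dimension, which contains segments
$$
\{(s,a(\zeta)+s\zeta):|s|\leq2\},\qquad\zeta\in[0,1]^k,
$$
for some bounded map $a$. For some $\beta\in(0,1)$ and all small $\de$, it is covered by $\de^{-n+\beta}$ cubes of side $\de$.

Call $s\in\de\Z\cap[-2,2]$ {\em large} if the slice $\{a(\zeta)+s\zeta\}$ meets more than $\de^{-k+\beta/2}$ cubes of the $\de$-grid. The proportion of large values is $O(\de^{\beta/2})$. Put $\al=\beta/(32k)$, fix an integer $h\geq32/\beta$, and put $m=kh$. Choose $s_1,\dots,s_h$ independently and uniformly in $\de\Z\cap[-1,1]$. For fixed $s\in\de\Z\cap[-1,1]$, the probability that at least half of the numbers $s+s_i$ are large is $O(\de^{\beta h/4})=o(\de)$. So we can choose the $s_i$ such that this happens for no $s$.

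Now consider the map $(\zeta_1,\dots,\zeta_h)\mapsto(a(\zeta_i)+s_i\zeta_i)_i$. Its slice at $s$ is the product of the slices of $a$ at the values $s+s_i$. For $s\in\de\Z$ it is therefore covered by $C\de^{-m+\beta h/4}=C\de^{-m+8\al m}$ cubes of side $\de$. Passing to arbitrary $s\in[-1,1]$, and rounding the values of the map to $\de\Z^m$, changes only the constant.
\end{proof}

\subsection{A field of lines}

Fix an integer $g$ with $(1+\al)^g\geq3/\al$, and a small $\de_0>0$. The constants $C$ below do not depend on $\de_0$. For $j\geq0$ put
$$
\de_j=\de_0^{(1+\al)^j},\qquad L_j=\de_j^{-2},\qquad\tau_j=\de_j^{\al}L_j,\qquad w_j=\de_j^{1+\al}L_{j+1}.
$$
Since $L_{j+1}=\de_j^{-2\al}L_j$, we have $w_j\geq1$ and $w_j/\tau_j=\de_j^{1-2\al}$. For $z\in\R^m$ and $r\in\Z/g\Z$ we define
$$
y_j(z)=\de_j^\al\,a_{\de_j}(\{z/\tau_j\}),\qquad v_r(z)=\sum_{j\equiv r}y_j(z),
$$
where $\{\cdot\}$ is the fractional part in each coordinate. The maps $v_r$ are bounded.

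\begin{lem}[Compression]\label{lem:compr}
Let $j\equiv r$ modulo $g$. Then the $1$-neighborhood of
$$
\{z+tv_r(z):z\in\R^m,\ L_j\leq|t|\leq L_{j+1}\}
$$
is contained in a $\tau_j\Z^m$-periodic Borel set $U_j\subset\R^m$ of density at most $C\de_j$.
\end{lem}

\begin{proof}
Write $v_r=v^-+y_j+v^+$, where $v^-$ collects the terms with smaller index and $v^+$ those with larger index. Each $y_i$ takes at most $(C/\de_i)^m\leq\de_i^{-2m}$ values. By the choice of $g$,
$$
\sum_{i<j,\ i\equiv r}\log(1/\de_i)\leq\frac{\log(1/\de_j)}{(1+\al)^g-1}\leq\frac\al2\log(1/\de_j).
$$
So $v^-$ takes at most $\de_j^{-\al m}$ values. Furthermore $|v^+|\leq C\de_{j+g}^\al\leq C\de_j^3$, and hence $|tv^+|\leq Cw_j$. Up to an error $O(w_j)$, we may thus drop $v^+$ and restrict $t$ to a $w_j$-net in its range. Such a net has at most $CL_{j+1}/w_j\leq C\de_j^{-2}$ elements.

Fix $t$ and the value of $v^-$. With $\zeta=\{z/\tau_j\}$ we have
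$$
z+ty_j(z)\equiv t\de_j^\al\Bigl(a_{\de_j}(\zeta)+\frac{L_j}{t}\zeta\Bigr)\pmod{\tau_j\Z^m}.
$$
Since $|L_j/t|\leq1$, Lemma~\ref{lem:slices} shows that the right side ranges over at most $C\de_j^{-m+8\al m}$ cubes of side $|t|\de_j^{1+\al}\leq w_j$. We translate these cubes by $tv^-$, enlarge them to side $Cw_j$, and extend periodically. This gives a set of density at most
$$
C\de_j^{-m+8\al m}(w_j/\tau_j)^m=C\de_j^{6\al m}.
$$
Let $U_j$ be the union of these sets over all choices of $t$ and $v^-$. Its density is at most $C\de_j^{5\al m-2}\leq C\de_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $\de_0$ so small that the densities of the sets $U_j$ sum to less than $1/3$. Let $d=1+gm$, and write points of $\R^d$ as $p=(x,(z_r)_{r\in\Z/g\Z})$ with $x\in\R$ and $z_r\in\R^m$. Let $\ell_p$ be the line through $p$ with direction $V(p)=(1,(v_r(z_r))_r)$.

Given $R\geq1$, call $p$ {\em free} if $z_r\notin U_j$ whenever $j\equiv r$ and $L_j\leq R+1$. Fix a number $D>1+\max(L_0,\sup|V|)$, which is independent of $R$. Translate the grid $D\Z^d\cap[0,R]^d$ by a vector chosen uniformly in a very large cube. Only finitely many periodic sets $U_j$ are involved, so each grid point becomes free with probability at least $1/2$. Hence some translate of the grid contains a set $P$ of at least $\frac12(R/D)^d$ free points.

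We claim that $P$ is a configuration. Suppose that $p,q\in P$ and $|q-p-tV(p)|<1$. If $p$ and $q$ have the same first coordinate, then $|t|<1$, so $|q-p|<D$ and $q=p$. Otherwise $L_0\leq|t|\leq R+1$. Then $L_j\leq|t|\leq L_{j+1}$ for some $j$, and Lemma~\ref{lem:compr} shows that $q$ is not free, a contradiction.

Thus $N_d(R)\geq cR^d$. By (\ref{eq:stack}), the corresponding bound holds in all higher dimensions.
\end{proof}

\end{document}
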